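\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathfrak A}
\newcommand{\La}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lipschitz functions of diagonalizable operators on $\ell_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

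\begin{abstract}
For diagonalizable operators $A$ on $\ell_p$ and $B$ on $\ell_q$, with diagonalizability constants $K_A$ and $K_B$, we study the estimate
\[
\|f(B)S-Sf(A)\|_{\La(\ell_p,\ell_q)}\le C\,K_AK_B\,\|BS-SA\|_{\La(\ell_p,\ell_q)}.
\]
If $p<q$, we prove it for every Lipschitz function on $\C$, and we show that the best constant has order $(q-1)/(q-p)$, uniformly in $p$ and $q$. For real spectra, the functions satisfying the estimate are the classical operator Lipschitz functions if and only if $q\le2\le p$. In particular, there is a function which is operator Lipschitz on $\ell_p$ for every $p\ne2$, but not on $\ell_2$.

We also find the order of the best constant for $n\times n$ matrices, for all $p$, $q$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\in[1,\infty]$, with $\ell_\infty$ replaced by $c_0$ throughout. An operator $A\in\La(\ell_p)$ is \emph{diagonalizable} if $UAU^{-1}$ is diagonal for some invertible $U$, and $K_A$ denotes the infimum of $\|U\|\|U^{-1}\|$ over all such $U$. The subject of this paper is the commutator estimate
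\begin{equation}\label{com}
\|f(B)S-Sf(A)\|_{\La(\ell_p,\ell_q)}\le C\,K_AK_B\,\|BS-SA\|_{\La(\ell_p,\ell_q)}
\end{equation}
for diagonalizable $A\in\La(\ell_p)$ and $B\in\La(\ell_q)$ and arbitrary $S\in\La(\ell_p,\ell_q)$. For $p=q$ it contains the Lipschitz estimate
\begin{equation}\label{lip}
\|f(B)-f(A)\|_{\La(\ell_p)}\le C\,K_AK_B\,\|B-A\|_{\La(\ell_p)}.
\end{equation}
For $\K=\R$ or $\K=\C$, we write $\OL_{p,q}(\K)$ for the class of continuous $f:\K\to\C$ which satisfy \eqref{com}, with a constant $C$ independent of $A$, $B$ and $S$, whenever the spectra of $A$ and $B$ lie in $\K$.

The class $\OL_{2,2}(\R)$ is the classical class $\OL(\R)$ of operator Lipschitz functions; see the survey \cite{AP}. It contains the Besov class $\dot B^1_{\infty,1}(\R)$ by a theorem of Peller \cite{Pe}, and it does not contain the absolute value function \cite{Kato}. The picture is different in the Schatten ideals $\mathcal S_r$ with $1<r<\infty$. There Davies \cite{Da} proved a Lipschitz estimate for the absolute value, and Potapov and Sukochev \cite{PS} proved one for all Lipschitz functions. The optimal order $r^2/(r-1)$ of the constant was found in \cite{CMPS}, and weak type estimates for $r=1$ in \cite{CPSZ,CSZ}.

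The estimate \eqref{com} was introduced by Rozendaal, Sukochev and Tomskova \cite{RST}. They proved it for real spectra in two situations: for $f\in\dot B^1_{\infty,1}(\R)$ and all $p,q$, and for $f(t)=|t|$ when $p<q$, $p=q=1$ or $p=q=\infty$. The second result rests on Bennett's theorem on triangular truncation \cite{Be1}.

In Theorem \ref{main} we show that for $p<q$ every Lipschitz function $f:\C\to\C$ satisfies
\begin{equation}\label{sharp}
\|f(B)S-Sf(A)\|\le C\,\frac{q-1}{q-p}\,K_AK_B\,\|f\|_{\Lip}\,\|BS-SA\|,
\end{equation}
where $C$ is universal and the spectra may be complex. The factor $(q-1)/(q-p)$ is optimal up to a universal constant, already for $f(t)=|t|$ and real spectra. The cases $p=1$ and $q=\infty$ are elementary, and no novelty is claimed for them. We deduce \eqref{sharp} from an estimate for scalar type operators on Banach spaces (Theorem \ref{scalar}), which also covers multiplication operators on $L_p$ and $L_q$.

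Outside the range of indices treated in \cite{RST}, one might expect $\OL_{p,q}(\R)$ to coincide with $\OL(\R)$. This turns out to be false. We construct (see Theorem \ref{example}) a single function which satisfies \eqref{com} whenever $p<2$ or $q>2$, and hence \eqref{lip} for every $p\neq2$, but which is not operator Lipschitz on Hilbert space. Altogether we obtain (see Theorem \ref{classes})
\[
\begin{array}{ll}
\OL_{p,q}(\R)=\Lip(\R)&\text{if $p<q$, $p=q=1$ or $p=q=\infty$},\\[2pt]
\OL_{p,q}(\R)=\OL(\R)&\text{if $q\le2\le p$},\\[2pt]
\OL(\R)\subsetneq\OL_{p,q}(\R)\subsetneq\Lip(\R)&\text{in all other cases}.
\end{array}
\]
The second line follows from known results of Bennett \cite{Be2} and Grothendieck. We do not know whether the class in the third line depends on $(p,q)$. For complex spectra there are just two possibilities: $\OL_{p,q}(\C)$ consists of all Lipschitz functions in the first case, and of the functions $az+b$ otherwise.

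The proof of \eqref{sharp} follows the idea of Christ and Kiselev \cite{CK} of splitting a kernel according to the mass of the vectors on which it is tested. Nazarov and Peller \cite{NP} used partitions by mass for divided differences on the line. We combine this idea with random dyadic grids, as in \cite{NTV}, and with the balanced box decompositions of \cite{AMNSW}. A tree estimate and a localization on grids also occur in recent work of Tian \cite{Ti} on weak type Schur multipliers. The counterexample exploits the fact that factorizations through different spaces $\ell_r$ all give Schur multipliers on $\La(\ell_p,\ell_q)$; see \cite{Be2,Co}.

The last section concerns $n\times n$ matrices. We show that the best constant in \eqref{com} for functions with $\|f\|_{\Lip}\le1$ is comparable to
\[
1+\frac{1}{p^*q}\min\Big\{\ln n,\ \frac{1}{(1/p-1/q)_+}\Big\},
\]
uniformly in $p$, $q$ and $n$. For $p=q=2$ the order $\ln n$ is known; the upper bound follows, for instance, from \cite{CSZ}.

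\section{Notation and terminology}

Banach spaces are complex unless stated otherwise. We write $a\lesssim b$ if $a\le Cb$ with a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The trace norm of a matrix is $\|\cdot\|_{\mathcal S_1}$.

The conjugate exponent of $p$ is $p^*$. We put $\delta:=1/p-1/q$ and $\delta_+:=\max\{\delta,0\}$, with $1/0=\infty$. The quotient $(q-1)/(q-p)$ means $1$ if $q=\infty$, so that
\begin{equation}\label{quot}
\frac{q-1}{q-p}=1+\frac1{p^*q\,\delta}\qquad(p<q).
\end{equation}
Multiplying the identity $1/p^*+1/q+\delta=1$ by $\min\{1/p^*,1/q\}$ gives
\begin{equation}\label{minab}
\min\Big\{\frac1{p^*},\frac1q\Big\}\le\frac2{p^*q}+\delta_+ .
\end{equation}

The divided difference of $f$ is $\ph_f(u,v):=(f(v)-f(u))/(v-u)$ for $u\neq v$. We set $\ph_f(u,u):=0$, except in Section \ref{secex}. For a function $\Phi$ of two variables and finite sequences $\lambda$ and $\mu$, we write $\Phi[\lambda,\mu]$ for the function $(j,k)\mapsto\Phi(\lambda_j,\mu_k)$.

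A function $\omega\ge0$ on the subsets of a finite set is \emph{superadditive} if $\omega(D)+\omega(D')\le\omega(D\cup D')$ for disjoint $D$ and $D'$. Such a function is monotone.

\section{Preliminaries}

\subsection{Schur multipliers}

Let $Z_1$ and $Z_2$ be finite sets and let $\Phi:Z_1\times Z_2\to\C$. For an operator $T:\ell_p(Z_1)\to\ell_q(Z_2)$ with entries $T_{vu}$, let $\Phi*T$ have entries $\Phi(u,v)T_{vu}$. The norm of the map $T\mapsto\Phi*T$ is denoted by $\|\Phi\|_{(p,q)}$. Interchanging the variables of $\Phi$ turns the $(p,q)$-norm into the $(q^*,p^*)$-norm. The norm of an operator on $\ell_1$ is the largest norm of a column, so
\begin{equation}\label{end}
\|\Phi\|_{(1,q)}=\|\Phi\|_{(p,\infty)}=\max|\Phi|.
\end{equation}

Let $\|\Phi\|_\A$ be the infimum of $\sum_i\|a_i\|_\infty\|b_i\|_\infty$ over all finite representations $\Phi=\sum_ia_i\otimes b_i$, where $(a\otimes b)(u,v)=a(u)b(v)$. This is a norm. It does not increase when $\Phi$ is restricted to a product set, and it dominates $\|\Phi\|_{(p,q)}$.

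If $\Phi_i$ is supported in $G_i\times G_i$ and the sets $G_i$ are disjoint, then
\begin{equation}\label{block}
\Big\|\sum_i\Phi_i\Big\|_\A\le\max_i\|\Phi_i\|_\A .
\end{equation}
Indeed, by convexity it suffices to consider $\Phi_i=a_i\otimes b_i$ with $|a_i|,|b_i|\le\one_{G_i}$. The sum is then the average of $(\sum\pm a_i)\otimes(\sum\pm b_i)$ over all choices of signs, the same signs being used in both factors.

The next two lemmas are known in substance \cite{Be2,Co}. We include their short proofs.

\begin{lemma}\label{groth}
For all $p,q$ one has $\|\Phi\|_{(p,q)}\lesssim\|\Phi\|_{(2,2)}$. If $q\le2\le p$, then $\|\Phi\|_{(2,2)}\le\|\Phi\|_{(p,q)}$.
\end{lemma}

\begin{proof}
The first claim follows from Grothendieck's inequality in the form $\|\Phi\|_\A\lesssim\|\Phi\|_{(2,2)}$; see \cite[Chapter 5]{Pi}.

For the second, let $x$ and $y$ be unit vectors in $\ell_2$. Write $x=ax'$ and $y=by'$, where $x'=|x|^{2/p}$, $y'=|y|^{2/q^*}$, $|a|=|x|^{1-2/p}$ and $|b|=|y|^{1-2/q^*}$. Then $\|x'\|_p=\|y'\|_{q^*}=1$. By H\"older's inequality the diagonal operators $a:\ell_p\to\ell_2$ and $b:\ell_2\to\ell_q$ are contractions. Now use that $\langle y,(\Phi*T)x\rangle=\langle y',(\Phi*(bTa))x'\rangle$ for the bilinear pairing.
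\end{proof}

\begin{lemma}\label{stable}
Let $1\le p<r\le2$ and $q\in[1,\infty]$. If $\Phi=\sum_ia_i\otimes b_i$ is a finite sum, then
\[
\|\Phi\|_{(p,q)}\le C_{p,r}\,\max_u\|(a_i(u))_i\|_{r}\,\max_v\|(b_i(v))_i\|_{r^*}.
\]
\end{lemma}

\begin{proof}
We may assume that both maxima are at most $1$ and, at the cost of a factor $4$, that the $a_i$ and $b_i$ are real. Let $\theta_i$ be independent, identically distributed symmetric $r$-stable random variables with $\E|\theta_1|=1$. For a real vector $c$, the variable $\sum c_i\theta_i$ has the law of $\|c\|_r\theta_1$. Also $\|\theta_1\|_{L_p}<\infty$, because $p<r$.

By the Hahn--Banach theorem in $L_1$, there are random variables $\eta_v$ with $|\eta_v|\le1$ such that $\E[\eta_v\sum c_i\theta_i]=\sum c_ib_i(v)$ for all real $c$. Put $\xi_u:=\sum a_i(u)\theta_i$. Then $(\Phi*T)x=\E[\eta\,T(\xi x)]$, with coordinatewise products. Hence
\[
\|(\Phi*T)x\|_q\le\|T\|\,(\E\|\xi x\|_p^p)^{1/p}\le\|\theta_1\|_{L_p}\|T\|\|x\|_p.\qedhere
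\]
\end{proof}

\subsection{Diagonalizable operators}

For continuous $f:\K\to\C$, let $\|f\|_{p,q}\in[0,\infty]$ be the least $C$ such that \eqref{com} holds for all $S$ and all diagonalizable $A$, $B$ with spectra in $\K$. Define $\|f\|^{(n)}_{p,q}$ in the same way for $\ell_p^n$ and $\ell_q^n$. The following reduction is standard; compare \cite[Section 5]{RST}.

\begin{lemma}\label{reduce}
One has $\|f\|_{p,q}=\sup_n\|f\|_{p,q}^{(n)}$ and
\[
\|f\|_{p,q}^{(n)}=\sup\big\{\|\ph_f[\lambda,\mu]\|_{(p,q)}:\lambda,\mu\in\K^n,\ \lambda_j\ne\mu_k\text{ for all }j,k\big\}.
\]
\end{lemma}

\begin{proof}
If $UAU^{-1}$ and $VBV^{-1}$ are diagonal, replace $S$ by $VSU^{-1}$. This shows that only diagonal $A$ and $B$ need be considered. The first identity follows, since the norm of an operator from $\ell_p$ to $\ell_q$ is the supremum of the norms of its finite corners.

Let $A$ and $B$ be diagonal matrices with entries $\lambda$ and $\mu$. By continuity of $f$ we may assume that $\lambda_j\neq\mu_k$ for all $j,k$. Then $S\mapsto BS-SA$ is a bijection, and $f(B)S-Sf(A)=\ph_f[\lambda,\mu]*(BS-SA)$.
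\end{proof}

Consequently $\|\cdot\|_{p,q}$ is a seminorm which is lower semicontinuous under pointwise convergence, and $\|f\|^{(n)}_{p,q}$ is nondecreasing in $n$. Moreover, as $\ph_f$ is symmetric,
\begin{equation}\label{dual}
\|f\|_{\Lip}\le\|f\|_{p,q}^{(n)}=\|f\|^{(n)}_{q^*,p^*}.
\end{equation}

\begin{remark}
For $p=q$, the estimates \eqref{com} and \eqref{lip} define the same class of functions. To see this, let $\lambda,\mu\in\K^n$ have no common entries and let $T$ be an $n\times n$ matrix. Let $A$ be diagonal with entries $(\lambda,\mu,0,0,\dots)$, and let $X$ have entries $X_{n+k,j}=T_{kj}/(\mu_k-\lambda_j)$ and zeros elsewhere. For $B=(I-tX)A(I+tX)$ one has $B-A=t(AX-XA)$ and $f(B)-f(A)=t(f(A)X-Xf(A))$. Since $K_B\to1$ as $t\to0$, \eqref{lip} gives $\|\ph_f[\lambda,\mu]*T\|\le C\|T\|$.
\end{remark}

\subsection{Triangular truncation}

Let $\Delta_N(j,k):=\sgn(k-j)$ for $1\le j,k\le N$. As in \cite{KP}, we test $\Delta_N$ against the Hilbert matrix $H$, which has entries $H_{kj}=1/(k-j)$ for $k\ne j$ and zero diagonal. By \cite{BK},
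\[
\|H\|_{\La(\ell_s^N)}\le\pi\cot\frac{\pi}{2\max\{s,s^*\}}\le2\max\{s,s^*\}\qquad(1<s<\infty).
\]

\begin{lemma}\label{tri}
For all $N\in\N$ and $p,q\in[1,\infty]$,
\[
\|\Delta_N\|_{\mathcal S_1}\ge\frac{N\ln N}{\pi}\qquad\text{and}\qquad\|\Delta_N\|_{(p,q)}\ge\frac{N^{-\delta_+}\ln N}{4p^*q}.
\]
\end{lemma}

\begin{proof}
The entries of $\Delta_N*H$ add up to $2N\sum_{d=2}^N1/d\ge N\ln N$. Since $\|H\|_{\La(\ell_2^N)}\le\pi$, the first bound follows. Testing on constant vectors also gives $\|\Delta_N*H\|_{\La(\ell_p^N,\ell_q^N)}\ge N^{-\delta}\ln N$.

For the second bound we may assume that $p>1$ and $q<\infty$. Let $s$ be the point closest to $2$ in the closed interval with endpoints $p$ and $q$. If $s<2$ then $s\ge p$, and if $s>2$ then $s\le q$. Hence $\max\{s,s^*\}\le2p^*q$. Comparing the norms of $\ell_p^N$, $\ell_s^N$ and $\ell_q^N$, we get $\|H\|_{\La(\ell_p^N,\ell_q^N)}\le4p^*q\,N^{\delta_+-\delta}$.
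\end{proof}

\begin{corollary}\label{lower}
Let $f(t)=|t|$ on $\R$. Then, for all $p$, $q$ and $n$,
\[
\|f\|_{p,q}^{(n)}\gtrsim1+\frac1{p^*q}\min\Big\{\ln n,\frac1{\delta_+}\Big\}.
\]
\end{corollary}

\begin{proof}
Let $\tau$ denote the minimum. If $\tau<2$, use \eqref{dual}. Otherwise put $N:=\lfloor e^\tau\rfloor\le n$, so that $\ln N\ge\tau/2$ and $N^{-\delta_+}\ge1/e$. For $\lambda_j=-b^j$ and $\mu_k=b^k$ with $1\le j,k\le N$, the matrix $\ph_f[\lambda,\mu]$ tends to $\Delta_N$ as $b\to\infty$. Apply Lemmas \ref{reduce} and \ref{tri}.
\end{proof}

\section{A decomposition of divided differences}

In this section we split a divided difference into pieces with bounded $\A$-norm, supported on sets of geometrically decreasing mass. Throughout, $Z\subset\C$ is finite and $f:\C\to\C$ satisfies $\|f\|_{\Lip}\le1$.

\subsection{Averaging over dyadic grids}

A \emph{grid} is a translate $\D$ of the standard system of half-open dyadic squares in $\C$ such that some square of $\D$ contains $Z$. A square $Q$ has side length $\ell(Q)$ and lower left corner $z_Q$.

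\begin{lemma}\label{average}
There is a universal constant $C_0$ with the following property. On $Z\times Z$, the function $\ph_f$ is an average of functions $\Phi_\D$, indexed by grids $\D$, which vanish on the diagonal and satisfy
\[
\|\Phi_\D\one_{R\times R^c}\|_\A\le C_0,\qquad\|\Phi_\D\one_{R^c\times R}\|_\A\le C_0\qquad(R\in\D).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\eta\ge0$ supported in the square $(\frac13,\frac23)^2$ with $\int\eta=1$. Fix a smooth $\psi\ge0$ supported in $\{\frac1{16}\le|z|\le\frac14\}$ with $\sum_{k\in\mathbb Z}\psi(2^{-k}z)=1$ for $z\ne0$. For a square $Q$ and $u,v\in\C$, put
\[
\ph_Q(u,v):=\eta\Big(\frac{u-z_Q}{\ell(Q)}\Big)\,\psi\Big(\frac{v-u}{\ell(Q)}\Big)\,\ph_f(u,v),
\]
and let $\Phi_\D:=\sum_{Q\in\D}\ph_Q$. The function $\ph_Q$ is supported in $Q\times Q$, and
\begin{equation}\label{pointwise}
\sum_{Q\in\D}|\ph_Q(u,v)|\le\|\eta\|_\infty\qquad(u,v\in\C).
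\end{equation}

Only finitely many side lengths contribute on $Z\times Z$, and they do not depend on $\D$. Let $2^M$ exceed all of them. Translate the standard system by a point chosen uniformly in a square of side $2^M$ lying below and to the left of $Z$. The result is a grid. For each contributing side length $2^k$, the expectation of $\sum_{\ell(Q)=2^k}\eta((u-z_Q)/2^k)$ is $1$. Hence $\E\,\Phi_\D=\ph_f$ on $Z\times Z$.

Next let $R\subset Q$ be squares of $\D$. We claim that
\begin{equation}\label{osc}
\big\|(u,v)\mapsto\ph_Q(u,v)-\ph_Q(z_R,v)\big\|_\A\lesssim\frac{\ell(R)}{\ell(Q)}\qquad\text{on }(Z\cap R)\times Z.
\end{equation}
Only $v\in Q$ matters. Write $s=(u-z_Q)/\ell(Q)$, $t=(v-z_Q)/\ell(Q)$ and $g=(f-f(z_Q))/\ell(Q)$. The function $\chi(s,t):=\eta(s)\psi(t-s)/(t-s)$ belongs to $C_c^\infty(\R^2\times\R^2)$. By Fourier inversion,
\[
\ph_Q(u,v)=(g(v)-g(u))\iint\widehat\chi(\xi,\zeta)\,e^{i\xi\cdot s}e^{i\zeta\cdot t}\,d\xi\,d\zeta .
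\]
On $Q$ we have $|g|\le\sqrt2$, and $g$ has Lipschitz constant at most $1/\ell(Q)$. So, as functions of $u\in R$, both $e^{i\xi\cdot s}$ and $g(u)e^{i\xi\cdot s}$ differ from their values at $z_R$ by $\lesssim(1+|\xi|)\ell(R)/\ell(Q)$. Since $\widehat\chi$ decays rapidly, \eqref{osc} follows. The same argument applies with the roles of $u$ and $v$ interchanged.

If $u\in R$ and $v\notin R$, only squares $Q\supsetneq R$ contribute to $\Phi_\D(u,v)$. Thus
\[
\Phi_\D(u,v)=\sum_{Q\supsetneq R}\ph_Q(z_R,v)+\sum_{Q\supsetneq R}\big(\ph_Q(u,v)-\ph_Q(z_R,v)\big).
\]
The first sum depends on $v$ alone and is bounded by \eqref{pointwise}. The second has $\A$-norm $\lesssim1$, by \eqref{osc} and a geometric series. The block $R^c\times R$ is treated in the same way.
\end{proof}

\subsection{Balanced partitions}

Fix a grid $\D$. A \emph{cell} is a nonempty set $D=Z\cap(R\setminus R')$, where $R'\subset R$ are squares of $\D$. Since $R'$ may miss $Z$, every nonempty set $Z\cap R$ is a cell. In particular, $Z$ and all singletons are cells. For a cell $D$, the set $Z\setminus D$ is covered by $R^c$ and $R'$, so Lemma \ref{average} gives
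\begin{equation}\label{cell}
\|\Phi_\D\one_{D\times(Z\setminus D)}\|_\A\le2C_0 .
\end{equation}

\begin{lemma}\label{split}
Let $\omega$ be superadditive on $Z$. Every cell $D$ is a disjoint union of at most nine cells, each of which is a singleton or has $\omega$-value at most $\omega(D)/2$.
\end{lemma}

\begin{proof}
Write $D=Z\cap(R\setminus R')$, and assume that $\omega(D)>0$. Call a square $P\subset R$ of $\D$ heavy if $\omega(D\cap P)>\omega(D)/2$. Start at $R$ and pass repeatedly to a heavy child. Stop at a square $P$ when $D\cap P$ is a singleton or $P$ has no heavy child. This happens after finitely many steps, since $Z$ is finite. Then $D\cap P$ is a singleton, or the children of $P$ divide it into at most four cells of the required kind.

By superadditivity, $\omega(D\setminus P)\le\omega(D)/2$. It remains to write $D\setminus P$ as a disjoint union of at most five cells. As $P$ meets $D$, either $R'\subset P$ or $R'\cap P=\emptyset$. In the first case $D\setminus P=Z\cap(R\setminus P)$. In the second, let $Q\subset R$ be the smallest square of $\D$ containing $P$ and $R'$. These two squares lie in different children of $Q$. Hence $D\setminus P$ is the union of $Z\cap(R\setminus Q)$ and the four sets $Z\cap(Q'\setminus(P\cup R'))$, where $Q'$ runs over the children of $Q$. Each of these sets is a cell or is empty.
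\end{proof}

\begin{proposition}\label{decomp}
Let $L\in\N$, and let $\omega$ be superadditive on $Z$ with $\omega(Z)\le1$ and $\omega(\{u\})>0$ for all $u\in Z$. Then $\ph_f|_{Z\times Z}$ is an average of finite sums
\begin{equation}\label{sum}
\sum_{k\ge0}\ \sum_{G\in\G_k}\ \sum_{i=1}^{9^L}\Phi_{k,G,i}
\end{equation}
with the following properties.
\begin{itemize}
\item[$(i)$] $\G_k$ is a family of disjoint nonempty sets $G\subset Z$ with $\omega(G)\le2^{-kL}$.
\item[$(ii)$] $\Phi_{k,G,i}$ is supported in $D_{k,G,i}\times G$, where the sets $D_{k,G,i}$, $1\le i\le9^L$, are disjoint subsets of $G$.
\item[$(iii)$] $\|\Phi_{k,G,i}\|_\A\le2C_0$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to decompose each $\Phi_\D$. Let $\mathcal P_0:=\{Z\}$, and obtain $\mathcal P_{k+1}$ from $\mathcal P_k$ by $L$ successive applications of Lemma \ref{split} to all cells. Let $\G_k$ consist of the members of $\mathcal P_k$ which are not singletons. Then $(i)$ holds, and $\G_k$ is empty for large $k$.

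For $G\in\G_k$, let $D_{k,G,i}$ list the members of $\mathcal P_{k+1}$ contained in $G$, with empty sets added if necessary. Let $\Phi_{k,G,i}$ be $\Phi_\D$ multiplied by the indicator function of $D_{k,G,i}\times(G\setminus D_{k,G,i})$. These product sets partition the off-diagonal part of $Z\times Z$, so \eqref{sum} equals $\Phi_\D$. Finally, $(iii)$ follows from \eqref{cell}.
\end{proof}

\section{Commutator estimates for $p<q$}

In this section we prove \eqref{sharp}. The argument uses only a lower $p$-estimate for the spectral decomposition of $A$ and a dual estimate for that of $B$, so we work in that generality.

\subsection{Scalar type operators}

A bounded operator $A$ on a Banach space $X$ is of \emph{scalar type} if $A=\int\lambda\,dE(\lambda)$ for a strongly countably additive spectral measure $E$. The map $h\mapsto h(A)=\int h\,dE$ is then a continuous unital homomorphism from the bounded Borel functions on $\mathrm{sp}(A)$ to $\La(X)$; see \cite[Section 3.1]{RST}.

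For $1\le r<\infty$, let $\kappa_r(A)$ be the least constant such that
\[
\Big(\sum_i\|h_i(A)x\|^r\Big)^{1/r}\le\kappa_r(A)\|x\|\qquad(x\in X)
\]
for all finite families of disjointly supported Borel functions with $|h_i|\le1$. Define $\kappa_r^*(A)$ in the same way, using the adjoints $h_i(A)^*$ on $X^*$.

\begin{theorem}\label{scalar}
Let $1\le p<q\le\infty$. Let $A\in\La(X)$ and $B\in\La(Y)$ be scalar type operators on Banach spaces, with $\kappa_p(A)$ and $\kappa^*_{q^*}(B)$ finite. Then
\[
\|f(B)S-Sf(A)\|\lesssim\frac{q-1}{q-p}\,\kappa_p(A)\,\kappa^*_{q^*}(B)\,\|f\|_{\Lip}\,\|BS-SA\|
\]
for all Lipschitz $f:\C\to\C$ and all $S\in\La(X,Y)$.
\end{theorem}

\begin{proof}
Assume that $\|f\|_{\Lip}\le1$, and fix unit vectors $x\in X$ and $y^*\in Y^*$. Let $g:\C\to\C$ be a Borel function with finite range $Z$, and put $T:=g(B)S-Sg(A)$. For a function $a$ on $Z$ write $a_A:=(a\circ g)(A)$ and $a_B:=(a\circ g)(B)$. Define a linear functional $\Lambda$ on the functions on $Z\times Z$ by
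\[
\Lambda(a\otimes b):=\langle y^*,b_BTa_Ax\rangle .
\]
For $a=\one_{\{u\}}$ and $b=\one_{\{v\}}$ we have $b_BTa_A=(v-u)\,b_BSa_A$. Hence
\begin{equation}\label{Lambda}
\Lambda(\ph_f)=\langle y^*,(f_BS-Sf_A)x\rangle .
\end{equation}

For $D\subset Z$ put
\[
\alpha(D):=\kappa_p(A)^{-p}\sup\sum_i\|(h_i)_Ax\|^p,\qquad
\beta(D):=\kappa^*_{q^*}(B)^{-q^*}\sup\sum_i\|(h_i)_B^*\,y^*\|^{q^*},
\]
where both suprema run over finite disjointly supported families with $|h_i|\le\one_D$. The functions $\alpha$ and $\beta$ are superadditive and bounded by $1$. With $\kappa:=\kappa_p(A)\kappa^*_{q^*}(B)\|T\|$, the definition of the $\A$-norm gives
\begin{equation}\label{local}
|\Lambda(\Phi)|\le\kappa\,\|\Phi\|_\A\,\alpha(D)^{1/p}\beta(D')^{1/q^*}
\end{equation}
for every $\Phi$ supported in $D\times D'$.

Apply Proposition \ref{decomp} with $\omega(D):=\frac13(\alpha(D)+\beta(D)+|D|/|Z|)$. For $G\in\G_k$, H\"older's inequality and superadditivity give
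\[
\sum_{i=1}^{9^L}\alpha(D_{k,G,i})^{1/p}\le9^{L/p^*}\alpha(G)^{1/p}.
\]
Since $1/p+1/q^*=1+\delta$, it follows from \eqref{local} that
\[
\sum_{G\in\G_k}\sum_i|\Lambda(\Phi_{k,G,i})|\lesssim\kappa\,9^{L/p^*}\sum_{G\in\G_k}\omega(G)^{1+\delta}\le\kappa\,9^{L/p^*}2^{-kL\delta}.
\]
Summing over $k$ and averaging, we get
\[
|\Lambda(\ph_f)|\lesssim\kappa\,9^{L/p^*}\Big(1+\frac1{L\delta}\Big).
\]
Take $L=\lceil p^*\rceil$, or let $L\to\infty$ if $p=1$. This yields $|\Lambda(\ph_f)|\lesssim\kappa(1+1/(p^*\delta))$.

The argument used only \eqref{local}, and $\ph_f$ is symmetric. We may therefore interchange $(\alpha,p)$ and $(\beta,q^*)$, which gives $|\Lambda(\ph_f)|\lesssim\kappa(1+1/(q\delta))$. By \eqref{minab} and \eqref{quot}, the smaller of the two bounds is $\lesssim\kappa\,(q-1)/(q-p)$.

Finally, let $g$ tend to the identity function uniformly on $\mathrm{sp}(A)\cup\mathrm{sp}(B)$. Then $T\to BS-SA$, $f_A\to f(A)$ and $f_B\to f(B)$ in norm, and the theorem follows from \eqref{Lambda}.
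\end{proof}

\begin{remark}
If $1\le p<q<\infty$, and $A$ and $B$ are operators of multiplication by bounded measurable functions on $L_p$ and $L_q$, then $\kappa_p(A)\le1$ and $\kappa^*_{q^*}(B)\le1$. Thus Theorem \ref{scalar} also applies to operators without eigenvalues.
\end{remark}

\subsection{Diagonalizable operators}

We now specialize to $X=\ell_p$ and $Y=\ell_q$.

\begin{theorem}\label{main}
Let $1\le p<q\le\infty$ and $\K\in\{\R,\C\}$. Then every Lipschitz function $f:\K\to\C$ belongs to $\OL_{p,q}(\K)$, and
\[
\sup_{\|f\|_{\Lip}\le1}\|f\|_{p,q}\asymp\frac{q-1}{q-p}.
\]
The lower bound holds for $f(t)=|t|$ and operators with real spectrum.
\end{theorem}

\begin{proof}
A function $f$ on $\R$ extends to $\C$ as $f(\operatorname{Re}z)$, with the same Lipschitz constant. Diagonalizable operators are of scalar type. Disjointly supported diagonal operators split a vector into disjointly supported pieces, so $\kappa_p(A)\le K_A$ and $\kappa^*_{q^*}(B)\le K_B$. The upper bound is now Theorem \ref{scalar}. For the lower bound, let $n\to\infty$ in Corollary \ref{lower} and use \eqref{quot}.
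\end{proof}

\section{The case $p\ge q$}

In this section we compare $\OL_{p,q}(\R)$ with $\OL(\R)$, and we determine $\OL_{p,q}(\C)$.

\subsection{A function which is not operator Lipschitz on Hilbert space}\label{secex}

For $F\in C^1(\R)$ we now set $\ph_F(x,x):=F'(x)$. By continuity, the condition $\lambda_j\neq\mu_k$ in Lemma \ref{reduce} can then be dropped.

Put $\langle t\rangle:=(1+t^2)^{1/2}$ and $\rho(t):=1/\langle t\rangle$. A direct computation gives
\begin{equation}\label{phirho}
\ph_\rho(s,t)=-\rho(s)\rho(t)\,\frac{s+t}{\langle s\rangle+\langle t\rangle}\qquad(s,t\in\R).
\end{equation}
We consider finite sums
\begin{equation}\label{atoms}
F(x)=\sum_wd_w\,\rho_w(x),\qquad\rho_w(x):=\rho\Big(\frac{x-c_w}{d_w}\Big),
\end{equation}
with $c_w\in\R$ and $d_w>0$, and we attach to such a representation the number
\[
b(F):=\sup_{x\in\R}\sum_w\rho_w(x)^2 .
\]
A bound on $b(F)$ resembles the sufficient condition for membership in $\OL(\R)$ due to Arazy, Barton and Friedman \cite{ABF}. We show that $b(F)$ controls $\|F\|_{p,q}$ for $p<2$, but not $\|F\|_{2,2}$.

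\begin{proposition}\label{good}
Let $1\le p<2$ and $q\in[1,\infty]$. Then $\|F\|_{p,q}\le C_p\,b(F)$ for every $F$ as in \eqref{atoms}.
\end{proposition}

\begin{proof}
Put $\sigma(t):=t\rho(t)\in[-1,1]$. Formula \eqref{phirho} can be rewritten as
\[
-\ph_\rho(s,t)=\sigma(s)\rho(s)\rho(t)+(\sigma(t)-\sigma(s))\,\frac{\rho(s)^2\rho(t)}{\rho(s)+\rho(t)}.
\]
Let $r:=(p+2)/2\in(p,2)$ and $\theta:=2/r^*\in(0,1)$. The function $h(x):=e^{\theta x}/(1+e^x)$ is a Schwartz function. For $a,b>0$, Fourier inversion gives
\[
\frac{a^2b}{a+b}=a^{2/r}b^{2/r^*}h(\ln a-\ln b)=\int_\R\widehat h(\tau)\,a^{2/r+i\tau}\,b^{2/r^*-i\tau}\,d\tau .
\]
With $\sigma_w(x):=\sigma((x-c_w)/d_w)$ we therefore have
\begin{align*}
-\ph_F(x,y)={}&\sum_w\sigma_w(x)\rho_w(x)\rho_w(y)\\
&+\int_\R\widehat h(\tau)\sum_w(\sigma_w(y)-\sigma_w(x))\,\rho_w(x)^{2/r+i\tau}\rho_w(y)^{2/r^*-i\tau}\,d\tau .
\end{align*}
The sequences $(\rho_w(x))_w$, $(\rho_w(x)^{2/r})_w$ and $(\rho_w(y)^{2/r^*})_w$ have norms at most $b(F)^{1/2}$, $b(F)^{1/r}$ and $b(F)^{1/r^*}$ in $\ell_2$, $\ell_r$ and $\ell_{r^*}$ respectively. Apply Lemma \ref{stable} with exponent $2$ to the first sum, and with exponent $r$ to each of the two sums under the integral. Lemma \ref{reduce} completes the proof.
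\end{proof}

\begin{proposition}\label{bad}
For every $N\ge2$ there is an $F$ as in \eqref{atoms} with $b(F)\le3$ and $\|F\|_{2,2}\ge\frac18\ln N-5$.
\end{proposition}

\begin{proof}
We may assume that $\ln N>32$; otherwise take $F=\rho$.

\emph{Step 1: a single term.} For $b>1$ let $\Sigma:=\{\pm b^j:1\le j\le N\}$. Put $\Gamma:=\sum_{t\in\Sigma}\langle t\rangle^2$ and $P(t):=\langle t\rangle^2/\Gamma$, so that $P$ is a probability distribution on $\Sigma$. Let
\[
\gamma:=\sum_{t\in\Sigma}P(t)\rho(t)^2=\frac{2N}{\Gamma}.
\]
Let $m$ be the operator on $\ell_2(\Sigma)$ with entries
\[
\sqrt{P(s)P(t)}\,\ph_\rho(s,t)=-\frac1\Gamma\,\frac{s+t}{\langle s\rangle+\langle t\rangle}.
\]
These entries are at most $1/\Gamma$ in modulus, so $\|m\|\le\gamma$. As $b\to\infty$, the submatrix of $\Gamma m$ with $s=b^j$ and $t=-b^k$ tends to $\Delta_N$. By Lemma \ref{tri} we can fix $b$ so large that
\begin{equation}\label{mtrace}
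\|m\|_{\mathcal S_1}\ge\frac{N\ln N}{4\Gamma}=\frac\gamma8\ln N .
\end{equation}

\emph{Step 2: a tree.} For a word $w=w_1\cdots w_k$ in the alphabet $\Sigma$, put $|w|:=k$, $P(w):=\prod_iP(w_i)$ and $V(w):=\sum_i\rho(w_i)^2$. Write $w\preceq u$ if $w$ is a prefix of $u$.

The set $W:=\{w:V(w)<1\}$ is finite, contains the empty word and is closed under taking prefixes. Let $\partial W$ be the set of words $wt\notin W$ with $w\in W$ and $t\in\Sigma$. For $w\in W\cup\partial W$, the numbers $P(u)$ with $w\preceq u\in\partial W$ add up to $P(w)$. Since $V\ge1$ on $\partial W$,
\begin{equation}\label{wald}
1\le\sum_{u\in\partial W}P(u)V(u)=\sum_{w\in W}\sum_{t\in\Sigma}P(wt)\rho(t)^2=\gamma\sum_{w\in W}P(w).
\end{equation}
For $\epsilon>0$ and any word $w$, put $c_w:=\sum_{i=1}^{|w|}\epsilon^{i-1}w_i$ and $d_w:=\epsilon^{|w|}$. Let $F_\epsilon$ be the sum \eqref{atoms} over $w\in W$.

\emph{Step 3: $\limsup_{\epsilon\to0}b(F_\epsilon)\le2$.} Take any sequence of pairs $(\epsilon,x)$ with $\epsilon\to0$. After passing to a subsequence, each $s_w:=(x-c_w)/d_w$ with $w\in W$ converges in $[-\infty,\infty]$. The words with an infinite limit contribute nothing to the limit of $\sum_w\rho(s_w)^2$.

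We have $s_w=t+\epsilon s_{wt}$. So if $s_{wt}$ has a finite limit, then $s_w\to t$. It follows that the words with a finite limit, if there are any, are exactly the prefixes of a single word $w\in W$. Moreover,
\[
\lim\sum_{w'\in W}\rho(s_{w'})^2\le V(w)+1<2 .
\]

\emph{Step 4: the limiting matrix.} Let $u\in\partial W$ and $w\in W$. As $\epsilon\to0$, the quotient $(c_u-c_w)/d_w$ tends to $u_{|w|+1}$ if $w\preceq u$, and to $\pm\infty$ otherwise. Since $|\ph_\rho(s,t)|\le\rho(s)\rho(t)$, we obtain
\[
\ph_{F_\epsilon}(c_u,c_v)\to\Psi(u,v):=\sum_{w\in W,\ w\preceq u,\ w\preceq v}\ph_\rho(u_{|w|+1},v_{|w|+1})\qquad(u,v\in\partial W).
\]
Hence $\liminf_{\epsilon\to0}\|F_\epsilon\|_{2,2}\ge\|\Psi\|_{(2,2)}$. Let $M$ be the matrix with entries $\sqrt{P(u)P(v)}\,\Psi(u,v)$. Testing $\Psi*T$ on the unit vector $(\sqrt{P(u)})_u$ and using trace duality, we get $\|\Psi\|_{(2,2)}\ge\|M\|_{\mathcal S_1}$.

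\emph{Step 5: the trace norm of $M$.} For $w\in W$ define an isometry $J_w:\ell_2(\Sigma)\to\ell_2(\partial W)$ by
\[
J_we_t:=\sum_{wt\preceq u\in\partial W}\Big(\frac{P(u)}{P(wt)}\Big)^{1/2}e_u .
\]
Comparing entries shows that $M=\sum_{w\in W}P(w)J_wmJ_w^*$.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the unit vector $e:=(\sqrt{P(t)})_{t\in\Sigma}$. The ranges of the operators $J_w\Pi$ are mutually orthogonal. For incomparable words this is clear, because the supports are disjoint. If $w$ is a proper prefix of $w'$, then on the set $\{u:w'\preceq u\}$ every vector in the range of $J_w$ is a multiple of $J_{w'}e$, and $J_{w'}e$ is orthogonal to the range of $J_{w'}\Pi$. Consequently
\[
\Big\|\sum_{w\in W}P(w)J_w\Pi m\Pi J_w^*\Big\|_{\mathcal S_1}=\sum_{w\in W}P(w)\,\|\Pi m\Pi\|_{\mathcal S_1}.
\]
As $I-\Pi$ has rank one, $\|m-\Pi m\Pi\|_{\mathcal S_1}\le2\|m\|\le2\gamma$. By the triangle inequality, \eqref{mtrace} and \eqref{wald},
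\[
\|M\|_{\mathcal S_1}\ge\sum_{w\in W}P(w)\big(\|m\|_{\mathcal S_1}-4\gamma\big)\ge\frac18\ln N-4 .
\]
Thus $F=F_\epsilon$ has the required properties for small $\epsilon$.
\end{proof}

\begin{theorem}\label{example}
There is a function $F:\R\to\R$ which belongs to $\OL_{p,q}(\R)$ whenever $p<2$ or $q>2$, but which does not belong to $\OL(\R)$.
\end{theorem}

\begin{proof}
Propositions \ref{good} and \ref{bad} provide real functions $F_n$ with $\|F_n\|_{2,2}\to\infty$ and $\|F_n\|_{p,q}\le3C_p$ for all $p<2$ and all $q$. In particular their Lipschitz constants are uniformly bounded. After subtracting constants we may assume that $F_n(0)=0$.

For a real sequence $a\in\ell_1$, the series $F_a:=\sum_na_nF_n$ converges locally uniformly, and $\|F_a\|_{p,q}<\infty$ for $p<2$. By \eqref{dual}, the same holds for $q>2$.

For finite sequences $\lambda$ and $\mu$ without common entries, $a\mapsto\ph_{F_a}[\lambda,\mu]$ is a bounded linear map from real $\ell_1$ into the corresponding space of $(2,2)$-multipliers. By Lemma \ref{reduce}, the norms of these maps are unbounded. The uniform boundedness principle gives an $a$ with $\|F_a\|_{2,2}=\infty$.
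\end{proof}

\subsection{The classes $\OL_{p,q}$}

We can now compare the classes for all indices. For $p=q=2$, part $(iii)$ below is due to Johnson and Williams \cite{JW}.

\begin{theorem}\label{classes}
Let $p,q\in[1,\infty]$. Then $\OL(\R)\subseteq\OL_{p,q}(\R)\subseteq\Lip(\R)$, and the following hold.
\begin{itemize}
\item[$(i)$] $\OL_{p,q}(\R)=\Lip(\R)$ if and only if $p<q$, $p=q=1$ or $p=q=\infty$. For these indices also $\OL_{p,q}(\C)=\Lip(\C)$.
\item[$(ii)$] $\OL_{p,q}(\R)=\OL(\R)$ if and only if $q\le2\le p$.
\item[$(iii)$] For all indices not listed in $(i)$, $\OL_{p,q}(\C)$ consists of the functions $z\mapsto az+b$ with $a,b\in\C$.
\end{itemize}
\end{theorem}

\begin{proof}
The inclusions follow from Lemmas \ref{groth} and \ref{reduce}. For the indices in $(i)$, use Theorem \ref{main} and \eqref{end}. All other indices satisfy $\delta\le0$, $p>1$ and $q<\infty$, and then $|\cdot|\notin\OL_{p,q}(\R)$ by Corollary \ref{lower}. Part $(ii)$ combines Lemmas \ref{groth} and \ref{reduce} with Theorem \ref{example}.

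For $(iii)$, we first show that $z\mapsto\bar z$ is not in $\OL_{p,q}(\C)$. At the points $\lambda_j=-b^j$ and $\mu_k=ib^k$, $1\le j,k\le N$, its divided difference matrix tends to $-\Delta_N-iI$ as $b\to\infty$. The identity matrix $I$ has multiplier norm at most $1$ by \eqref{block}, while $\|\Delta_N\|_{(p,q)}\to\infty$ by Lemma \ref{tri}.

Now let $f\in\OL_{p,q}(\C)$. By Lemma \ref{reduce}, the seminorm $\|\cdot\|_{p,q}$ is invariant under translations and under $f\mapsto f(t\,\cdot)/t$ for $t>0$. It is also lower semicontinuous. Hence every mollification $g$ of $f$ belongs to $\OL_{p,q}(\C)$, and so does each differential $z\mapsto\partial g(z_0)z+\bar\partial g(z_0)\bar z$. This forces $\bar\partial g=0$. So $g$ is entire and Lipschitz, and hence of the form $az+b$. The same is then true of $f$. The converse is obvious.
\end{proof}

The following question remains open.

\begin{problem}
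Suppose that $q\le p$, and that $1<p<2$ or $2<q<\infty$. Is $\OL_{p,q}(\R)$ the same class for all such pairs $(p,q)$? Can it be described intrinsically?
\end{problem}

\section{Matrix estimates}

In this section we determine how the best constant depends on the dimension. The result includes the indices for which no dimension-free estimate exists.

\begin{theorem}\label{matrix}
Let $p,q\in[1,\infty]$, $n\in\N$ and $\K\in\{\R,\C\}$. Then
\[
\sup_{\|f\|_{\Lip}\le1}\|f\|^{(n)}_{p,q}\asymp1+\frac1{p^*q}\min\Big\{\ln n,\frac1{\delta_+}\Big\},
\]
where the supremum runs over functions $f:\K\to\C$. The lower bound holds for $f(t)=|t|$ and matrices with real spectrum.
\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{lower}. For the upper bound we may take $\K=\C$. By \eqref{end} we may also assume that $p>1$ and $q<\infty$.

Let $\lambda,\mu\in\C^n$ have no common entries, and let $Z$ be the set of all their entries. Apply Proposition \ref{decomp} with $\omega(D)=|D|/|Z|$ and $L=\lceil p^*\rceil$. Since $|Z|\le2n$, at most $1+\log_2(2n)/L$ of the families $\G_k$ are nonempty.

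Fix $k$ and put $\Psi_i:=\sum_{G\in\G_k}\Phi_{k,G,i}$. By \eqref{block}, $\|\Psi_i\|_\A\le2C_0$. Moreover, $\Psi_i$ is supported in $D_i\times Z$, where the sets $D_i:=\bigcup_{G\in\G_k}D_{k,G,i}$ are disjoint. For $x\in\ell_p^n$, let $x^{(i)}$ be the restriction of $x$ to $\{j:\lambda_j\in D_i\}$. By H\"older's inequality, every $T\in\La(\ell_p^n,\ell_q^n)$ satisfies
\[
\Big\|\sum_{i=1}^{9^L}(\Psi_i[\lambda,\mu]*T)x\Big\|_q\le2C_0\|T\|\sum_{i=1}^{9^L}\|x^{(i)}\|_p\le2C_0\,9^{L/p^*}\|T\|\|x\|_p\lesssim\|T\|\|x\|_p .
\]
Summing over $k$, averaging and using Lemma \ref{reduce}, we obtain $\|f\|_{p,q}^{(n)}\lesssim1+(\ln n)/p^*$. By \eqref{dual}, the same holds with $q$ in place of $p^*$. Hence \eqref{minab} gives
\[
\|f\|_{p,q}^{(n)}\lesssim1+\Big(\frac1{p^*q}+\delta_+\Big)\ln n .
\]
If $\delta_+\ln n\le1$, this is the required bound. Otherwise $p<q$ and the minimum in the statement equals $1/\delta$, so the bound follows from Theorem \ref{main} and \eqref{quot}.
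\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~B. Aleksandrov and V.~V. Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys \textbf{71} (2016), 605--702.

\bibitem{ABF} J.~Arazy, T.~J. Barton and Y.~Friedman, \emph{Operator differentiable functions}, Integral Equations Operator Theory \textbf{13} (1990), 461--487.

\bibitem{AMNSW} S.~Arya, D.~M. Mount, N.~S. Netanyahu, R.~Silverman and A.~Y. Wu, \emph{An optimal algorithm for approximate nearest neighbor searching in fixed dimensions}, J. ACM \textbf{45} (1998), 891--923.

\bibitem{BK} R.~Ba\~nuelos and M.~Kwa\'snicki, \emph{On the $\ell^p$-norm of the discrete Hilbert transform}, Duke Math. J. \textbf{168} (2019), 471--504.

\bibitem{Be1} G.~Bennett, \emph{Unconditional convergence and almost everywhere convergence}, Z. Wahrsch. Verw. Gebiete \textbf{34} (1976), 135--155.

\bibitem{Be2} G.~Bennett, \emph{Schur multipliers}, Duke Math. J. \textbf{44} (1977), 603--639.

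\bibitem{CMPS} M.~Caspers, S.~Montgomery-Smith, D.~Potapov and F.~Sukochev, \emph{The best constants for operator Lipschitz functions on Schatten classes}, J. Funct. Anal. \textbf{267} (2014), 3557--3579.

\bibitem{CPSZ} M.~Caspers, D.~Potapov, F.~Sukochev and D.~Zanin, \emph{Weak type commutator and Lipschitz estimates: resolution of the Nazarov--Peller conjecture}, Amer. J. Math. \textbf{141} (2019), 593--610.

\bibitem{CSZ} M.~Caspers, F.~Sukochev and D.~Zanin, \emph{Weak type operator Lipschitz and commutator estimates for commuting tuples}, arXiv:1703.03089.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Co} C.~Coine, \emph{Schur multipliers on $\mathcal B(L^p,L^q)$}, arXiv:1703.08128.

\bibitem{Da} E.~B. Davies, \emph{Lipschitz continuity of functions of operators in the Schatten classes}, J. London Math. Soc. (2) \textbf{37} (1988), 148--157.

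\bibitem{JW} B.~E. Johnson and J.~P. Williams, \emph{The range of a normal derivation}, Pacific J. Math. \textbf{58} (1975), 105--122.

\bibitem{Kato} T.~Kato, \emph{Continuity of the map $S\mapsto|S|$ for linear operators}, Proc. Japan Acad. \textbf{49} (1973), 157--160.

\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{NP} F.~Nazarov and V.~Peller, \emph{Lipschitz functions of perturbed operators}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 857--862.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{Pe} V.~V. Peller, \emph{Hankel operators in the perturbation theory of unbounded self-adjoint operators}, in: Analysis and Partial Differential Equations, Dekker, New York, 1990, 529--544.

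\bibitem{Pi} G.~Pisier, \emph{Similarity Problems and Completely Bounded Maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, Berlin, 2001.

\bibitem{PS} D.~Potapov and F.~Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. \textbf{207} (2011), 375--389.

\bibitem{RST} J.~Rozendaal, F.~Sukochev and A.~Tomskova, \emph{Operator Lipschitz functions on Banach spaces}, Studia Math. \textbf{232} (2016), 57--92. Our references are to the version of January 2015, arXiv:1501.03267.

\bibitem{Ti} Y.~Tian, \emph{Weak $(1,1)$ Schur multipliers and the H\"ormander--Mikhlin--Schur theorem}, arXiv:2610.20339.

\end{thebibliography}

\end{document}
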